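\documentclass{amsart}
\usepackage[letterpaper,hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}
\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{{\textstyle\frac{d}{dt}}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ev}{ev}

\title{Tangent bundles of function spaces without compactness}
\author{Claude}
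\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen and Wu identified the internal tangent bundle of $C^\infty(X,N)$
with $C^\infty(X,TN)$ when $X$ is a compact diffeological space and $N$ is a
smooth manifold. We prove this for every diffeological space $X$, and for a
class of targets that includes the separable metrizable Hilbert and nuclear
Fr\'echet manifolds. All of these function spaces are elastic. For a Hausdorff
target of finite dimension, the formula holds for all $X$ if and only if the
target is paracompact.

We then treat spaces of sections over a non-compact manifold $M$ that are not
open in the ambient function space, such as solution spaces of open
differential relations. In particular, the diffeomorphism group of $M$ is
elastic, and its Lie algebra consists of all vector fields.

Examples show that the formula fails for the unit ball of $\ell^1$ and for the
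half-line. We also confirm a suspicion of Christensen and Wu about infinite
products, and disprove their conjecture on scalar multiplication.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diffeological spaces~\cite{So,I} form a cartesian closed category containing the
smooth manifolds. Each of them has an internal tangent bundle, defined by
Hector~\cite{He} and developed by Christensen and Wu~\cite{CW}. Thus every
function space $C^\infty(X,Y)$ has a tangent bundle, and one would like to know
what it is. A tangent vector $\xi$ at $f$ determines a vector field along $f$,
\[
  \gamma(\xi)(x)=(\ev_x)_*(\xi)\in T_{f(x)}(Y),
\]
and the question is whether each smooth vector field along $f$ comes from
exactly one $\xi$.

Christensen and Wu proved that
\begin{equation}\label{eq:gamma}
  \gamma:T^H(C^\infty(X,N))\longrightarrow C^\infty(X,TN)
\end{equation}
is an isomorphism when $N=\R^n$, and when $N$ is a manifold and the
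$D$-topology of $X$ is compact \cite[Propositions~4.27 and~4.28]{CW}. They
deduced that $T_{1_M}(\Diff(M))$ is the space $\fX(M)$ of vector fields when
$M$ is compact, as had been stated in~\cite{He,HM}. Stacey~\cite{St} constructs
manifold structures on function spaces, also under a compactness hypothesis on
the source.

The strongest later results that we know of concern Blohmann's elastic
spaces~\cite{B}, on which a closely related tangent functor supports a Cartan
calculus. Blohmann states that the space of sections of a fibre bundle over a
manifold is elastic \cite[Theorem~5.11]{B}, with the proof deferred to a longer
work. He also treats maps from a diffeological space to a diffeological vector
space $A$ with $T_0A\cong A$. Miyamoto~\cite{M} proves that convenient manifolds
are elastic and have the expected tangent bundles. Shiobara~\cite{Sh} takes the
analogue of~\eqref{eq:gamma} as a hypothesis in his study of maps from a closed
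manifold to an elastic space. In the results on function spaces just listed,
the source is compact, or the source is a manifold, or the target is linear.
For non-compact $M$, Aintablian and Blohmann~\cite{AB} posit that the Lie
algebra of $\Diff(M)$ consists of all vector fields; they refer to separate
work for this, which we have not seen.

Our main result, Theorem~\ref{thm:main}, is that \emph{the map~\eqref{eq:gamma}
is an isomorphism, and $C^\infty(X,N)$ is elastic, for every diffeological
space $X$ and every numerable manifold $N$}. Numerable manifolds
(Definition~\ref{de:numerable}) may have infinite dimension, and they include
all ordinary manifolds. Theorem~\ref{thm:lifts} is a version for sections,
which extends Blohmann's theorem. Theorem~\ref{thm:converse} shows that
Theorem~\ref{thm:main} is optimal for Hausdorff targets of finite dimension.
The difficulty is that $C^\infty(X,W)$ need not be $D$-open in $C^\infty(X,N)$
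when $W$ is open in $N$. In Section~\ref{s:function} we overcome this by slowing
a plot down, at a rate that depends smoothly on the point of $X$. The rate is
given by an explicit integral, so nothing is required of $X$.

Section~\ref{s:open} deals with conditions on derivatives, which this procedure
does not preserve. Theorem~\ref{thm:open} computes the tangent bundle of any
\emph{uniformly open} set of sections over a manifold. It applies to the
solutions of any open differential relation, and to any group of
diffeomorphisms that contains the time-one maps of compactly supported
isotopies. It proves the statement posited in~\cite{AB}.
Section~\ref{s:counter} contains counterexamples, two of which settle questions
from \cite[Remarks~3.8 and~4.14]{CW}. The following table collects the results.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
\bf Space & \bf Result & \bf Reference\\ \hline
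$C^\infty(X,N)$, any $X$, numerable $N$ & $\gamma$ is an isomorphism & Theorem~\ref{thm:main}\\ \hline
lifts of $X\to M$ along a submersion & tangent vectors are vertical fields & Theorem~\ref{thm:lifts}\\ \hline
solutions of an open relation & tangent vectors are vertical fields & Theorem~\ref{thm:open}\\ \hline
$\Diff(M)$, any manifold $M$ & $T_{1_M}\cong\fX(M)$ & Corollary~\ref{cor:diff}\\ \hline
maps to the open unit ball of $\ell^1$ & $\gamma$ need not be surjective & Example~\ref{ex:ball}\\ \hline
maps to $[0,\infty)$ & $\gamma$ need not be surjective & Example~\ref{ex:halfline}\\ \hline
$C^\infty(\N,Y)$ & $\gamma$ need not be injective & Example~\ref{ex:product}\\ \hline
\end{tabular}
\end{center}
\medskip

Without a qualifier, ``manifold'' means a second countable Hausdorff smooth
manifold of finite dimension with empty boundary. Subsets carry the
sub-diffeology and function spaces carry the functional diffeology. We fix a
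smooth function $\beta:\R\to[0,1]$ that equals $0$ on $(-\infty,1/2]$ and $1$ on
$[1,\infty)$.

\section{Background on tangent bundles}\label{s:background}

We recall the definitions that we need, and then reduce the computation of a
tangent bundle to two statements about plots. For the basic theory of
diffeological spaces, see~\cite{I}.

\subsection{Internal tangent bundles and elastic spaces}

Let $Z$ be a diffeological space. Its \dfn{internal tangent space} $T_z(Z)$ is
the colimit, in vector spaces, of $T_0(U)$ over the pointed plots
$(U,0)\to(Z,z)$. It is spanned by the velocities $p_*(\ddt)$ of curves
\cite[Proposition~3.3]{CW}. We write $T^H(Z)$ for $\coprod_z T_z(Z)$ with
\dfn{Hector's diffeology}, which is generated by the tangent maps $Tq$ of the
plots $q$ of $Z$. Enlarging this diffeology just enough to make the fibrewise
vector space operations smooth gives $T^{dvs}(Z)$; see \cite[Subsection~4.1]{CW}.

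For $k\geq1$, let $T_kU=TU\times_U\cdots\times_UTU$, the space of $1$-jets at
$0$ of maps $\R^k\to U$. Let $L_kZ$ be the colimit, in diffeological spaces, of
$T_kU$ over the plots $U\to Z$. Blohmann's tangent functor is $L=L_1$. Write
$L^{(k)}Z$ for the $k$-fold fibre product of $LZ$ over $Z$.

\begin{de}[{\cite[Definition~4.1]{B}}]
The space $Z$ is \dfn{elastic} if the following hold for all $k$.
\begin{enumerate}
\item[(E1)] The natural map $L_kZ\to L^{(k)}Z$ is a diffeomorphism.
\item[(E2)] The canonical flips of the spaces $TTU$ descend to a smooth self-map of $LLZ$.
\item[(E3)] The map $LZ\to LLZ$ induced by the vertical lifts $TU\to TTU$ is an induction.
\item[(E4)] The natural map $LL^{(k)}Z\to(LLZ)^k$ is injective.
\item[(E5)] Each space $L^{(k_1)}\cdots L^{(k_n)}Z$ satisfies \textup{(E1)--(E4)}.
\end{enumerate}
\end{de}

\subsection{Numerable manifolds}

We regard a convenient vector space~\cite{KM}, for instance a Fr\'echet space,
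as a diffeological space whose plots are the smooth maps. A \dfn{convenient
manifold} $N$ is a diffeological space covered by $D$-open sets that are
diffeomorphic to $D$-open subsets of convenient vector spaces. The bundles $TN$
and $T_kN$ are built from charts in the usual way. From~\cite[Chapter~I]{KM} we
use the chain rule, Taylor's formula, and the smoothness of derivatives and of
integrals depending on parameters.

In particular, let $a$ and $b$ be smooth maps from a $D$-open subset of
$\R^k\times X$ to a convenient vector space, where the fibres of this subset
over $X$ are balls about $0$. If $a$ and $b$ have the same value and
$u$-derivative along $u=0$, then
\begin{equation}\label{eq:taylor}
  b(u,x)=a(u,x)+c(u,x)\cdot(u\otimes u).
\end{equation}
Here $u\otimes u=(u_iu_j)\in\R^{k^2}$, we write $c\cdot s=\sum s_{ij}c_{ij}$, and
\[
  c_{ij}(u,x)=\int_0^1(1-t)\,\partial_i\partial_j(b-a)(tu,x)\,dt .
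\]
Composing with plots of $X$ shows that the $c_{ij}$ are smooth. The use of such
factorizations to identify internal tangent vectors comes from
\cite[Propositions~3.4 and~4.27]{CW}.

\begin{de}\label{de:numerable}
A convenient manifold $N$ is \dfn{numerable} if it has an atlas
$\phi_i:N_i\to O_i\subseteq E_i$, $i\in I$, such that:
\begin{enumerate}
\item each $O_i$ has the form $\{h_i>0\}$ for a smooth function $h_i:E_i\to\R$;
\item there is a locally finite smooth partition of unity $(\rho_i)_{i\in I}$ on
$N$ with $\rho_i=0$ outside $N_i$.
\end{enumerate}
\end{de}

\begin{ex}\label{ex:numerable}
Convenient vector spaces are numerable, and so are paracompact Hausdorff
manifolds of finite dimension. So is every separable metrizable manifold
modelled on a Hilbert space or on a nuclear Fr\'echet space: these model spaces
have smooth bump functions, and partitions of unity exist by
\cite[Theorem~16.10]{KM}. If $N$ is numerable, then so is $T_kN$, using the
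charts onto $O_i\times E_i^k$ and the pullbacks of the $\rho_i$.
\end{ex}

\subsection{Recognizing a tangent bundle}

A \dfn{$k$-plot} of $Z$ is a plot defined on a neighbourhood of $0$ in $\R^k$.
Let $\sim$ be the equivalence relation on $k$-plots generated by declaring
$p\sim p'$ whenever $p=q\circ a$ and $p'=q\circ b$ near $0$, where $q$ is a plot
of $Z$ and $a,b$ are smooth germs with the same $1$-jet at $0$. For example,
\begin{equation}\label{eq:parabola}
  q(u,0)\sim q(u,u\otimes u)
\end{equation}
for every $(k+k^2)$-plot $q$. Only germs matter, so we may always assume that a
$k$-plot is defined on all of $\R^k$.

Now let $N$ be a convenient manifold and let $\cF\subseteq C^\infty(X,N)$. For a
$k$-plot $p$ of $\cF$, write $\tilde p(u,x)=p(u)(x)$, and let
$j(p)\in C^\infty(X,T_kN)$ send $x$ to the $1$-jet of $\tilde p(\cdot,x)$ at $0$.
Suppose that for each $f\in\cF$ we are given a linear space of smooth vector
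fields along $f$, which contains $j(p)$ for each $1$-plot $p$ of $\cF$ with
$p(0)=f$. The union $\cE\subseteq C^\infty(X,TN)$ of these spaces is a
diffeological vector space over $\cF$. Let $\cE_k\subseteq C^\infty(X,T_kN)$ be
its $k$-fold fibre product over $\cF$.

\begin{de}
We call $\cE$ a \dfn{tangent model} for $\cF$ if the following hold for all $k\geq1$.
\begin{enumerate}
\item[(R)] \textup{(Realization)} For each plot $v:V\to\cE_k$, each point of $V$
has an open neighbourhood $V'$ with a plot $P:\R^k\times V'\to\cF$ such that
$j(P(\cdot,z))=v(z)$ for all $z\in V'$.
\item[(U)] \textup{(Uniqueness)} If $p$ and $p'$ are $k$-plots of $\cF$ with
$j(p)=j(p')$, then $p\sim p'$ in $\cF$.
\end{enumerate}
\end{de}

\begin{prop}\label{prop:model}
Let $\cE$ be a tangent model for $\cF$.
\begin{enumerate}
\item Pointwise differentiation is an isomorphism $\gamma:T^H(\cF)\to\cE$ of
diffeological vector spaces over $\cF$, and $T^H(\cF)=T^{dvs}(\cF)$. It also
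gives diffeomorphisms $L_k\cF\to\cE_k$.
\item If each $\cE_k$ has a tangent model in turn, and so on indefinitely, then
$\cF$ is elastic.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For a plot $q:U\to\cF$, differentiating $\tilde q$ along $U$ gives a smooth,
fibrewise linear map $T_kU\to\cE_k$. By the chain rule, these induce smooth maps
$L_k\cF\to\cE_k$ and $\gamma:T^H(\cF)\to\cE$. By (R), each plot of $\cE_k$
locally lifts to some $T_k(\R^k\times V')$. So both maps are subductions, and it
remains to prove that they are injective.

Each point of $L_k\cF$ is represented by a $k$-plot together with the $1$-jet of
the identity of $\R^k$, and equivalent $k$-plots represent the same point. Thus
(U) shows that $L_k\cF\to\cE_k$ is injective.

Next let $\xi=\sum_{i=1}^kc_i(p_i)_*(\ddt)\in T_f(\cF)$. By (R), there is a
$k$-plot $P$ with $j(P)=(j(p_1),\dots,j(p_k))$. By (U), its restriction to the
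$i$th axis is equivalent to $p_i$. Equivalent curves have the same velocity in
$T_f(\cF)$, so $\xi$ is the velocity of $t\mapsto P(tc_1,\dots,tc_k)$. If
$\gamma(\xi)=0$, then (U) makes this curve equivalent to a constant one, so
$\xi=0$. Hence $\gamma$ is an isomorphism. The fibrewise operations on
$T^H(\cF)$ are therefore smooth, and $T^H(\cF)=T^{dvs}(\cF)$.

(2) Part (1) gives (E1). It also identifies $LL\cF$ and $LL^{(k)}\cF$ with
subspaces of $C^\infty(X,TTN)$ and $C^\infty(X,TT_kN)$. Under this
identification, the map $TTU\to LL\cF$ induced by a plot $q$ is
$\zeta\mapsto\bigl(x\mapsto TT(\ev_x\circ q)(\zeta)\bigr)$. Applying (R) twice
shows that these maps are jointly surjective. Hence composition with the flip
of $TTN$ preserves $LL\cF$, which gives (E2). The maps in (E3) and (E4) are given
by composition with the vertical lift $TN\to TTN$ and with
$TT_kN\to(TTN)^k$. In charts one sees that both of these are inductions, so (E3)
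and (E4) hold. By hypothesis, the same argument applies to the spaces in (E5).
\end{proof}

When $X$ is a point, $TN$ is a tangent model for $N$: in a chart, affine maps
give (R), while \eqref{eq:taylor} and~\eqref{eq:parabola} give (U). So
$T^H(N)=TN$ (compare~\cite{M}), and the map $\gamma$ above is the one from the
Introduction.

\section{Function spaces}\label{s:function}

In Subsection~\ref{ss:tubes} we describe neighbourhoods of $\{0\}\times X$ in
$\R^k\times X$ on which one can compute with tangent vectors. We prove the main
theorem in Subsection~\ref{ss:main}, and a converse in
Subsection~\ref{ss:converse}. Throughout, $X$ is an arbitrary diffeological space.

\subsection{Tubes}\label{ss:tubes}

\begin{de}
A \dfn{tube} over $X$ is a set
\[
  B_\eps=\{(u,x)\in\R^k\times X \mid |u|<\eps(x)\},
\]
where the radius $\eps:X\to(0,\infty)$ is smooth. A \dfn{$k$-variation} of a
smooth map $f:X\to Y$ is a smooth map $P$ from such a tube to $Y$ with
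$P(0,x)=f(x)$.
\end{de}

Tubes are $D$-open, and $B_\eps\cap B_{\eps'}$ contains the tube of radius
$\eps\eps'/(\eps+\eps')$. Put
\[
  \kappa_\eps(u,x)=\bigl(1+|u|^2/\eps(x)^2\bigr)^{-1/2}\,u .
\]
Then $(u,x)\mapsto(\kappa_\eps(u,x),x)$ is a diffeomorphism
$\R^k\times X\to B_\eps$, and $\kappa_\eps(\cdot,x)$ has the same $1$-jet at $0$
as the identity. The next lemma takes the place of compactness.

\begin{lem}\label{lem:tube}
Let $h:B_\eps\to\R$ be smooth, with $h(0,x)>0$ for all $x\in X$. Then $h$ is
positive on a smaller tube.
\end{lem}

\begin{proof}
Let $H(u,x)=h(\eps(x)u/2,\,x)$ for $|u|<2$, and let
\[
  S(x)=\sum_{|\alpha|\leq k+2}\ \int_{|u|\leq1}\bigl(\partial_u^\alpha H(u,x)\bigr)^2\,du .
\]
The composite of $S$ with any plot of $X$ is smooth, by differentiation under
the integral sign. So $S$ is smooth. The Sobolev inequality on the unit ball
gives a constant $C>0$, depending only on $k$, such that
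$|\nabla_uH(u,x)|\leq C\sqrt{S(x)}\leq C(1+S(x))$ for $|u|\leq1$. Hence
$H(u,x)>0$ whenever
\[
  |u|<\delta(x):=\frac{H(0,x)}{H(0,x)+C(1+S(x))} .
\]
Thus $h$ is positive on the tube of radius $\eps\delta/2$.
\end{proof}

Let $Q:B\to Y$ be smooth, where $B\subseteq\R^m\times X$. Given a smooth map
$a:\R^k\times X\to\R^m$ with $(a(u,x),x)\in B$ for all $(u,x)$, we define a
$k$-plot $Q[a]$ of $C^\infty(X,Y)$ by
\[
  Q[a](u)(x)=Q(a(u,x),x).
\]

\begin{lem}\label{lem:subst}
Suppose that $B$ is a tube or is all of $\R^m\times X$. If $a$ and $b$ are as
above, and have the same value and $u$-derivative along $u=0$, then
$Q[a]\sim Q[b]$.
\end{lem}

\begin{proof}
Using the diffeomorphism defined by $\kappa_\eps$, we may assume that
$B=\R^m\times X$. With $c$ as in~\eqref{eq:taylor}, apply~\eqref{eq:parabola} to
the plot $q(u,s)(x)=Q\bigl(a(u,x)+c(u,x)\cdot s,\,x\bigr)$.
\end{proof}

\begin{lem}\label{lem:bridge}
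Let $p,p':\R^k\to C^\infty(X,Y)$ be plots. Suppose that there is a
$(k+k^2)$-variation $Q$ such that
\[
  Q(u,0,x)=\tilde p(u,x)\qquad\text{and}\qquad Q(u,u\otimes u,x)=\tilde p'(u,x)
\]
wherever the left-hand sides are defined. Then $p\sim p'$.
\end{lem}

\begin{proof}
Let $\eps$ be the radius of the tube of $Q$, and let $\delta=\eps/(2+2\eps)$, so
that $\delta+\delta^2<\eps$. Let $\kappa=\kappa_\delta:\R^k\times X\to\R^k$.
Three applications of Lemma~\ref{lem:subst} give
\[
  p\sim\tilde p[\kappa]=Q[(\kappa,0)]\sim Q[(\kappa,\kappa\otimes\kappa)]
   =\tilde p'[\kappa]\sim p' . \qedhere
\]
\end{proof}

\subsection{The main theorem}\label{ss:main}

We construct variations in charts and then patch them together. Let $N$ be
numerable, with the notation of Definition~\ref{de:numerable}. Given a smooth
map $f:X\to N$, let $X_i=\{x\in X\mid\rho_i(f(x))>0\}$.

\begin{lem}\label{lem:patch}
For each $i$, let $P_i$ be an $m$-variation of $\phi_i\circ f:X_i\to E_i$. Then
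there are an $m$-variation $P$ of $f$ and non-empty finite sets
$I(x)\subseteq\{i\mid x\in X_i\}$ with the following properties.
\begin{enumerate}
\item If $P(u,x)$ is defined, then so is $P_i(u,x)$ for each $i\in I(x)$. If
moreover $y\in N$ satisfies $\phi_i(y)=P_i(u,x)$ for all $i\in I(x)$, then
$P(u,x)=y$.
\item If the germs $\phi_i^{-1}\circ P_i(\cdot,x)$, for $i\in I(x)$, have a common
$1$-jet at $0$, then this is the $1$-jet of $P(\cdot,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Define smooth functions on $X$ by
\[
  \tau_i=\frac{\rho_i\circ f}{\sum_l(\rho_l\circ f)^2},\qquad
  \chi_i=\beta(\tau_i),\qquad \zeta_i=\beta(4\tau_i).
\]
These families are locally finite. Since $\sum_l\rho_l^2\leq\max_l\rho_l$, at
each point some $\chi_i$ equals $1$. Let $I(x)=\{i\mid\chi_i(x)>0\}$, and choose a
linear order on $I$. To define $P(u,x)$, start with $y=f(x)$, run through
$i\in I(x)$ in increasing order, and at each step make the replacement
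\begin{equation}\label{eq:step}
  y\longmapsto\phi_i^{-1}\bigl((1-\chi_i(x))\,\phi_i(y)+\chi_i(x)\,P_i(u,x)\bigr).
\end{equation}
We must find a tube on which all steps are defined and the result is smooth.

For a finite set $J\subseteq I$, let
\[
  X_J=\{x\in X\mid\tau_i(x)>0\text{ for }i\in J,\ \ \tau_i(x)<1/2\text{ for }i\notin J\}.
\]
This set is $D$-open, by local finiteness. For $x\in X_J$ we have
$I(x)\subseteq J$, and a step with $\chi_i(x)=0$ has no effect where it is
defined. So over $X_J$ we may run through all of $J$. Suppose that the steps
before $i$ have produced a variation $R$ of $f|_{X_J}$. By
Lemma~\ref{lem:tube} applied to $\rho_i\circ R$, the argument of $\phi_i^{-1}$
in~\eqref{eq:step} is defined and smooth on a tube over $X_J$. At $u=0$ it
equals $\phi_i(f(x))\in O_i$. By Lemma~\ref{lem:tube} applied to its composite
with $h_i$, it lies in $O_i$ on a smaller tube. By induction, $P$ is defined and
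smooth on a tube over $X_J$, of radius $\eps_J$ say.

The functions
\[
  \omega_J=\prod_{i\in J}\zeta_i\ \prod_{i\notin J}(1-\zeta_i)
\]
form a locally finite smooth partition of unity on $X$. On the support of
$\omega_J$ we have $\tau_i\geq1/8$ for $i\in J$ and $\tau_i\leq1/4$ for
$i\notin J$, so this support lies in $X_J$. Therefore
$\eps=\sum_J\omega_J\eps_J$ is smooth and positive on $X$. For each $x$ there is
a $J$ with $x\in X_J$ and $\eps(x)\leq\eps_J(x)$. So $B_\eps$ is covered by the
$D$-open sets $B_{\eps_J}$, and $P$ is defined and smooth on $B_\eps$.

In the situation of (1), a step with $\chi_i(x)=1$ produces the given point $y$,
and the later steps fix it. The same argument applied to $1$-jets proves (2).
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be any diffeological space and let $N$ be a numerable manifold. Then
\[
  \gamma:T^H(C^\infty(X,N))\longrightarrow C^\infty(X,TN)
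\]
is an isomorphism of diffeological vector spaces over $C^\infty(X,N)$. The
bundles $T^H$, $T^{dvs}$ and $L$ agree on $C^\infty(X,N)$, and this space is
elastic.
\end{thm}

\begin{proof}
We show that $\cE=C^\infty(X,TN)$ is a tangent model. Since
$\cE_k=C^\infty(X,T_kN)$ and $T_kN$ is again numerable, both parts of
Proposition~\ref{prop:model} then apply.

For (R), regard a plot $V\to\cE_k$ as a smooth map $v:X'\to T_kN$, where
$X'=V\times X$. Let $f:X'\to N$ be its projection, so that $v(x)$ is a linear map
$\R^k\to T_{f(x)}N$. Apply Lemma~\ref{lem:patch} over $X'$ to
\[
  P_i(u,x)=\phi_i(f(x))+d\phi_i(v(x)u).
\]
We obtain a variation $P$, on a tube $B_\eps$, whose $1$-jet is $v$. The map
$(u,x)\mapsto P(\kappa_\eps(u,x),x)$ is defined on all of $\R^k\times V\times X$,
and its adjoint is the required plot.

For (U), let $p,p':\R^k\to C^\infty(X,N)$ satisfy $j(p)=j(p')$, and put $f=p(0)$.
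Apply Lemma~\ref{lem:tube} to $\rho_i\circ\tilde p$ and $\rho_i\circ\tilde p'$ to
get a tube over $X_i$ on which $\tilde p$ and $\tilde p'$ take values in $N_i$.
On this tube, \eqref{eq:taylor} gives
$\phi_i\circ\tilde p'=\phi_i\circ\tilde p+c_i\cdot(u\otimes u)$. On the tube of the
same radius in $\R^{k+k^2}\times X_i$, define
\[
  Q_i(u,s,x)=\phi_i(\tilde p(u,x))+c_i(u,x)\cdot s .
\]
Patch the $Q_i$ to a variation $Q$ of $f$. By Lemma~\ref{lem:patch}(1), $Q$
satisfies the hypothesis of Lemma~\ref{lem:bridge}. Hence $p\sim p'$.
\end{proof}

There is also a relative version. Let $\pi:F\to M$ be a submersion of manifolds,
with vertical bundle $VF=\ker T\pi$. For a smooth map $g:X\to M$, write
$\Gamma_g(F)=\{f\in C^\infty(X,F)\mid\pi\circ f=g\}$.

Choose a closed embedding $F\to\R^n$. Together with $\pi$, it makes $F$ a closed
submanifold of $M\times\R^n$, and we identify a lift $f$ with its
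$\R^n$-component. Since $\pi$ is a submersion, the orthogonal complement of $VF$
in $\R^n$ is a normal bundle of $F$ in $M\times\R^n$. Adding normal vectors to
the $\R^n$-coordinate gives a tubular neighbourhood $W$ of $F$, with a retraction
of the form
\begin{equation}\label{eq:retraction}
  W\to F,\qquad (m,y)\mapsto(m,r(m,y)).
\end{equation}

\begin{thm}\label{thm:lifts}
For every diffeological space $X$ and every smooth map $g:X\to M$, the space
$\Gamma_g(F)$ is elastic, and
$T^H(\Gamma_g(F))=T^{dvs}(\Gamma_g(F))\cong\Gamma_g(VF)$ as diffeological vector
spaces over $\Gamma_g(F)$.
\end{thm}

\begin{proof}
In the previous proof, replace the patched variations $P$ and $Q$ by
\[
  r\bigl(g(x),\,f(x)+v(x)u\bigr)\qquad\text{and}\qquad
  r\bigl(g(x),\,\tilde p(u,x)+c(u,x)\cdot s\bigr),
\]
where $\tilde p'=\tilde p+c\cdot(u\otimes u)$ in $\R^n$, and $g$ is pulled back to
$X'$ in the first formula. Like any open subset of a manifold, $W$ has the form
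$\{h>0\}$ with $h$ smooth. So Lemma~\ref{lem:tube} shows that both maps are
defined on tubes. They take values over $g(x)$, as do $\tilde p$ and
$\tilde p'$. Hence all plots constructed in Lemmas~\ref{lem:subst}
and~\ref{lem:bridge} lie in $\Gamma_g(F)$, and $\Gamma_g(VF)$ is a tangent model.
Its fibre powers are the spaces $\Gamma_g(V_kF)$, where
$V_kF=VF\times_F\cdots\times_FVF$ is a submanifold of $T_kF$ that submerses to
$M$. So Proposition~\ref{prop:model} applies.
\end{proof}

The spaces in \cite[Theorem~5.11]{B} are those for which $X=M$, $g$ is the
identity, and $\pi$ is a fibre bundle.

\subsection{A converse}\label{ss:converse}

\begin{thm}\label{thm:converse}
Let $N$ be a Hausdorff smooth manifold of finite dimension, with no
countability assumption. The following are equivalent:
\begin{enumerate}
\item $N$ is paracompact;
\item the map~\eqref{eq:gamma} is a diffeomorphism for every diffeological space $X$;
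\item the map~\eqref{eq:gamma} is a diffeomorphism for $X=TN$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, we need only show that (3) implies (1), and we may
assume that $\dim N>0$. Then $a\mapsto\gamma^{-1}(a\cdot1_{TN})$, for $a\in\R$, is
an injective plot of Hector's diffeology. It is not constant near $a=1$, so it
factors there through a generating plot $Tq$. Thus $\gamma^{-1}(1_{TN})$ is the
velocity of a single curve. In other words, there is a smooth map
$e:\R\times TN\to N$ such that $e(\cdot,v)$ has initial velocity $v$ for each
$v\in TN$.

In a chart, put $A(y,v)=\partial_t^2e(0,y,v)$. Under a change of chart $\psi$,
\[
  A'(\psi(y),D\psi\,v)=D\psi\,A(y,v)+D^2\psi(v,v).
\]
Differentiating twice in $v$ at $v=0$, we see that the bilinear maps
$\Gamma_y=-\frac12D_v^2A(y,0)$ satisfy
\[
  \Gamma'_{\psi(y)}(D\psi\,v,D\psi\,w)=D\psi\,\Gamma_y(v,w)-D^2\psi(v,w).
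\]
So they are the Christoffel symbols of a linear connection on $N$.

The rest is classical; see the appendix of~\cite{G}. The connection parallelizes
the frame bundle of $N$, which therefore has a Riemannian metric. Each component
of the frame bundle is then a connected, locally compact metric space, and so is
$\sigma$-compact. Each component of $N$ is the image of one of these, so $N$ is
paracompact.
\end{proof}

\section{Diffeomorphism groups and open relations}\label{s:open}

The curve $t\mapsto(x\mapsto x+tx^2)$ shows that $\Diff(\R)$ is not $D$-open in
$C^\infty(\R,\R)$. Its tangent spaces therefore cannot be deduced from
Theorem~\ref{thm:main} by locality. In Subsection~\ref{ss:uniform} we introduce
another notion of openness, and in Subsection~\ref{ss:opentangent} we show that
it suffices.

\subsection{Uniformly open sets}\label{ss:uniform}

Let $\pi:F\to M$ be a submersion of manifolds, and let $\Gamma(F)$ be its space
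of sections. We keep the embedding $F\subseteq M\times\R^n$ and the
retraction~\eqref{eq:retraction}. Fix a locally finite cover of $M$ by compact
sets $K_j$, each lying in a chosen chart. A \dfn{box} is a set
\[
  \cB=\{w\in C_c^\infty(M,\R)\mid\|w\|_j<\eta_j\text{ for all }j\},
\]
where $\eta_j>0$ and $\|w\|_j$ is the $C^{d_j}$-norm of $w$ on $K_j$, for
arbitrarily chosen integers $d_j\geq0$. Boxes are convex and symmetric, and the
intersection of two boxes contains a box. We write $\cB^n$ for the set of maps
$M\to\R^n$ whose components lie in $\cB$.

\begin{de}\label{de:uniform}
A subset $\cO\subseteq\Gamma(F)$ is \dfn{uniformly open} if for each plot
$p:U\to\cO$ and each compact set $K\subseteq U$ there is a box $\cB$ such that
\[
  (p(z)+\cB^n)\cap\Gamma(F)\subseteq\cO\qquad\text{for all }z\in K.
\]
\end{de}

Boxes serve only to state this condition. The set $\cO$ carries the
sub-diffeology of $C^\infty(M,F)$, with no restriction on the supports of plots.

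\begin{lem}\label{lem:box}
Let $K\subseteq\R^l$ be compact. Let $\Phi$ be a smooth $\R^n$-valued map on an
open neighbourhood of $K\times\{0\}\times M$ in $\R^l\times\R^m\times M$, which
vanishes on $K\times\{0\}\times M$. For each box $\cB$ there is a box $\cB_1$
such that, for all $z\in K$ and $w\in\cB_1^m$, the map $x\mapsto\Phi(z,w(x),x)$
is defined on $M$ and lies in $\cB^n$.
\end{lem}

\begin{proof}
This map vanishes outside the support of $w$. Its derivatives of order at most
$d_j$ at $x\in K_j$ are continuous functions of $z$, $x$ and the $d_j$-jet of $w$
at $x$. These functions are defined near the zero jet and vanish there. As
$K\times K_j$ is compact, a small enough bound on $\|w\|_j$ makes them defined
and less than $\eta_j$ in absolute value. These bounds define $\cB_1$.
\end{proof}

\begin{ex}\label{ex:relation}
(1) Let $\mathcal R$ be an open subset of the space of $d$-jets of local
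sections of $F$. The set of sections whose $d$-jets lie in $\mathcal R$ is
uniformly open. Indeed, the $d$-jets of the sections $p(z)$, for $z\in K$, at the
points of $K_j$ form a compact subset of $\mathcal R$, and this provides
$\eta_j$. Examples are immersions, submersions, contact forms, Lorentzian
metrics, and Riemannian metrics of positive scalar curvature.

(2) A set of sections is uniformly open if membership is unaffected by changes
on a compact subset of $M$. Finite intersections of uniformly open sets are
uniformly open. So proper immersions, and complete Riemannian metrics of
negative curvature, are further examples.
\end{ex}

Let $\Diff_c(M)_0$ be the group of diffeomorphisms joined to the identity by a
smooth isotopy that is stationary outside a compact set.

\begin{prop}\label{prop:groups}
Every group $G$ with $\Diff_c(M)_0\subseteq G\subseteq\Diff(M)$ is uniformly open
in $C^\infty(M,M)=\Gamma(M\times M)$.
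\end{prop}

\begin{proof}
Let $p$ be a plot of $G$ and let $K$ be a compact subset of its domain. By
Example~\ref{ex:relation}(1) and Lemma~\ref{lem:box}, there is a box $\cB$ such
that
\[
  f_{z,w}(x)=r\bigl(x,\,\tilde p(z,x)+w(x)\bigr)
\]
defines a local diffeomorphism $M\to M$ for all $z\in K$ and $w\in\cB^n$. For
$t\in[0,1]$, let $g_t=p(z)^{-1}\circ f_{z,tw}$. Then $g_0=1_M$, and each $g_t$ is
the identity outside the support of $w$. So $(t,x)\mapsto(t,g_t(x))$ is a proper
local homeomorphism of $[0,1]\times M$. The number of points in its fibres is
therefore locally constant, and it equals $1$ over $t=0$. Thus each $g_t$ is a
diffeomorphism, and $f_{z,w}=p(z)\circ g_1\in G$. Finally, if $p(z)+w$ is a
section, then it equals $f_{z,w}$.
\end{proof}

\subsection{Tangent bundles of uniformly open sets}\label{ss:opentangent}

The first lemma supplies cutoff functions that keep a deformation inside a given
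box. The second shows that such a cutoff does not change the tangent vector.

\begin{lem}\label{lem:cutoff}
For each box $\cB$ and each $m$ there is a smooth function
$\theta:\R^m\times M\to[0,1]$, equal to $1$ near $\{0\}\times M$, such that
$|w|\,\theta(w,\cdot)$ and $|w|\,\theta(w,\cdot)^2$ lie in $\cB$ for every
$w\in\R^m$.
\end{lem}

\begin{proof}
Let $(\rho_i)_{i\geq1}$ be a smooth partition of unity on $M$ with compact,
locally finite supports. Choose $0<\delta_i\leq1/i$ with
\[
  \delta_i\Bigl(\|\rho_i\|_j+\sum_l\|\rho_i\rho_l\|_j\Bigr)<2^{-i}\eta_j
  \qquad\text{for all }j.
\]
This is possible because, for fixed $i$, only finitely many $j$ and $l$
contribute. Put $b_i(w)=1-\beta(|w|/\delta_i)$ and
$\theta(w,x)=\sum_ib_i(w)\rho_i(x)$. By local finiteness, $\theta$ is smooth and
equals $1$ near $\{0\}\times M$. If $w\neq0$, then only finitely many $b_i(w)$
are non-zero, so $\theta(w,\cdot)$ has compact support. The required bounds
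follow from $0\leq|w|\,b_i(w)\leq\delta_i$ and $0\leq b_l(w)\leq1$.
\end{proof}

\begin{lem}\label{lem:reparam}
Let $\cO$ be uniformly open and let $p:\R^k\to\cO$ be a plot. There is a box
$\cB_p$ with the following property. Suppose that $\sigma:\R^k\times M\to\R^k$ is
smooth, that $\sigma(u,x)=u$ near $\{0\}\times M$, and that
$\sigma(u,\cdot)\in\cB_p^k$ for all $u$. Then $\tilde p[\sigma]$ is a plot of
$\cO$, and $\tilde p[\sigma]\sim p$ in $\cO$.
\end{lem}

\begin{proof}
Apply Definition~\ref{de:uniform} to the closed unit ball, and then apply
Lemma~\ref{lem:box} to $\Phi(z,w,x)=\tilde p(z+w,x)-\tilde p(z,x)$. We get a box
$\cB_p$ such that
\begin{equation}\label{eq:shift}
  \bigl(x\mapsto\tilde p(z+w(x),x)\bigr)\in\cO
  \qquad\text{whenever }|z|\leq1\text{ and }w\in\cB_p^k .
\end{equation}
Taking $z=0$ shows that $\tilde p[\sigma]$ is a plot of $\cO$. For $0<|u|<1$ and
$s\in\R$, define
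\[
  q(u,s)(x)=\tilde p\bigl((1-b)u+b\,\sigma(u,x),\,x\bigr),
  \qquad\text{where } b=\beta(s/|u|^2),
\]
and put $q(0,s)=p(0)$. Since $b\in[0,1]$ does not depend on $x$, the values of
$q$ lie in $\cO$ by~\eqref{eq:shift}. The adjoint of $q$ is smooth where
$u\neq0$. Near any point $(0,s,x)$ it equals $\tilde p(u,x)$, because
$\sigma(u,x)=u$ there. So $q$ is a plot of $\cO$, and
\[
  p(u)=q(u,0)\sim q(u,|u|^2)=\tilde p[\sigma](u). \qedhere
\]
\end{proof}

\begin{thm}\label{thm:open}
Let $\cO\subseteq\Gamma(F)$ be uniformly open, and let $\cE\subseteq\Gamma(VF)$
be the set of sections whose projections to $F$ lie in $\cO$. Then
$\gamma:T^H(\cO)\to\cE$ is an isomorphism of diffeological vector spaces over
$\cO$. The bundles $T^H$, $T^{dvs}$ and $L$ agree on $\cO$, and $\cO$ is elastic.
\end{thm}

\begin{proof}
The space $\cE_k$ is the preimage of $\cO$ in $\Gamma(V_kF)$. It is uniformly
open with respect to the embedding $V_kF\subseteq M\times\R^{n+kn}$. So by
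Proposition~\ref{prop:model}, it suffices to verify (R) and (U).

For (R), let $z\mapsto(f_z,v_z)$ be a plot of $\cE_k$, where $f_z\in\cO$ and
$v_z(x):\R^k\to V_{f_z(x)}F\subseteq\R^n$ is linear. Let $K$ be a closed ball in
its domain. By Definition~\ref{de:uniform} and Lemma~\ref{lem:box}, there is a
box $\cB$ such that $x\mapsto r(x,f_z(x)+v_z(x)w(x))$ lies in $\cO$ for all
$z\in K$ and $w\in\cB^k$. Choose $\theta$ for this box by
Lemma~\ref{lem:cutoff}. Then
\[
  P(u,z)(x)=r\bigl(x,\,f_z(x)+\theta(u,x)\,v_z(x)u\bigr),
\]
for $u\in\R^k$ and $z$ in the interior of $K$, defines a plot of $\cO$. It has
the required $1$-jet, since $\theta=1$ near $u=0$ and the derivative of the
retraction is the identity on $VF$.

For (U), let $p,p':\R^k\to\cO$ satisfy $j(p)=j(p')$. Write
$\tilde p'=\tilde p+c\cdot(u\otimes u)$, and put
\[
  Q(u,s,x)=r\bigl(x,\,\tilde p(u,x)+c(u,x)\cdot s\bigr).
\]
This is defined on an open neighbourhood of $\{0\}\times M$ in $\R^m\times M$,
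where $m=k+k^2$. Apply Definition~\ref{de:uniform} to the constant plot $p(0)$,
and then apply Lemma~\ref{lem:box}. We get a box
$\cB\subseteq\cB_p\cap\cB_{p'}$ such that $x\mapsto Q(w(x),x)$ lies in $\cO$ for
all $w\in\cB^m$. Choose $\theta:\R^m\times M\to[0,1]$ for this box by
Lemma~\ref{lem:cutoff}. Then
\[
  q(u,s)(x)=Q\bigl(\theta(u,s,x)\,u,\ \theta(u,s,x)^2s,\ x\bigr)
\]
defines a plot of $\cO$. Let $\sigma(u,x)=\theta(u,0,x)\,u$ and
$\sigma'(u,x)=\theta(u,u\otimes u,x)\,u$. These maps satisfy the hypotheses of
Lemma~\ref{lem:reparam} for $p$ and $p'$, respectively. Since
$\theta^2(u\otimes u)=(\theta u)\otimes(\theta u)$, we conclude that
\[
  p\sim\tilde p[\sigma]=q(u,0)\sim q(u,u\otimes u)=\tilde p'[\sigma']\sim p' . \qedhere
\]
\end{proof}

\begin{cor}\label{cor:diff}
Let $M$ be any manifold, and let $G$ be a group with
$\Diff_c(M)_0\subseteq G\subseteq\Diff(M)$. Then $T_{1_M}(G)\cong\fX(M)$ as
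diffeological vector spaces. Moreover, $G$ is an elastic group, and its Lie
algebra in the sense of~\cite{AB,M} is $\fX(M)$ with the negative of the usual
bracket.
\end{cor}

\begin{proof}
Inversion in $G$ is smooth by the inverse function theorem, so $G$ is a
diffeological group. Proposition~\ref{prop:groups} and Theorem~\ref{thm:open}
give everything except the bracket. The bracket of an elastic group is obtained
by differentiating $(g,h)\mapsto ghg^{-1}$ once in each variable
\cite[Subsection~2.1]{M}. By the proof of Proposition~\ref{prop:model}(2), these
derivatives can be computed pointwise on $M$. If $g_t$ is a curve through $1_M$
with velocity $v$, then the bracket of $v$ and $w$ is therefore
$\ddt\big|_{t=0}(g_t)_*w=-[v,w]$.
\end{proof}

\begin{rem}
In particular, every vector field is tangent to the group of compactly supported
diffeomorphisms with the functional diffeology. The reason is that the supports
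along a smooth curve may exhaust $M$ as $t\to0$. By contrast, the Lie group
structure of \cite[Section~43]{KM} has fewer smooth curves, and its Lie algebra
contains only the compactly supported fields.
\end{rem}

\section{Counterexamples}\label{s:counter}

We first show that Theorem~\ref{thm:main} extends neither to all metrizable
Banach manifolds nor to manifolds with boundary. We then turn to two questions
from~\cite{CW}.

\subsection{Failure of surjectivity}

The next proof adapts the standard variational argument against differentiable
bump functions on spaces with a rough norm; see~\cite{DGZ}. Fix a non-principal
ultrafilter on $\N$. For a bounded operator $A$ on $\ell^1$, let $\Lambda(A)$ be
the limit along this ultrafilter of the diagonal entries $(Ae_n)_n$. Then
$\Lambda$ is a bounded linear functional with $\Lambda(1)=1$.

\begin{lem}\label{lem:l1}
If $\Psi:\ell^1\to\ell^1$ is a $C^2$ map with bounded image, then
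$\Lambda(D\Psi(0))=0$.
\end{lem}

\begin{proof}
Otherwise we may rescale $\Psi$ so that $\Lambda(D\Psi(0))=1$. Choose
$C>\sup\|\Psi\|$, and consider the bounded continuous function
\[
  H(v)=\|\Psi(v)\|+C\,\beta\bigl(\Lambda(D\Psi(v))\bigr).
\]
Ekeland's variational principle~\cite{E} gives a point $v$ such that
$H(v)\geq H(0)$ and $H(v+w)\leq H(v)+\|w\|/4$ for all $w$. Let $A=D\Psi(v)$.
Since $H(v)\geq C$, we have $\Lambda(A)>1/2$. For $a,b\in\ell^1$ and any $n$,
\[
  \|a+b\|+\|a-b\|-2\|a\|=2\sum_i\max(0,|b_i|-|a_i|)\geq2(b_n-|a_n|).
\]
Both $\Psi$ and the second summand of $H$ are Fr\'echet differentiable at $v$.
So as $t\downarrow0$,
\[
  t/2\geq H(v+te_n)+H(v-te_n)-2H(v)\geq2t\,(Ae_n)_n-2|\Psi(v)_n|-o(t),
\]
with an error that is uniform in $n$. Taking the limit in $n$ gives
$t/2\geq2t\Lambda(A)-o(t)$. Hence $\Lambda(A)\leq1/4$, a contradiction.
\end{proof}

In particular, no bounded $C^2$ self-map of $\ell^1$ is the identity near $0$;
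compare \cite[Question~5.1]{BR}.

\begin{ex}\label{ex:ball}
Let $N$ be the open unit ball of $\ell^1$, and let $X=\ell^1$. We claim that the
smooth map $X\to TN=N\times\ell^1$, $v\mapsto(0,v)$, is not in the image of
$\gamma$. Suppose that it equals $\gamma\bigl(\sum_lc_l(p_l)_*(\ddt)\bigr)$, where
the sum is finite. Then $e=\sum_lc_l\tilde p_l:\R\times\ell^1\to\ell^1$ is smooth
and has bounded image, and it satisfies $e(0,v)=0$ and $\partial_te(0,v)=v$.
Diffeologically smooth maps between Banach spaces are $C^\infty$ in the sense of
Fr\'echet~\cite{KM}. So Lemma~\ref{lem:l1} gives $\Lambda(D_ve(t,0))=0$ for all
$t$. But the derivative of this expression at $t=0$ is $\Lambda(1)=1$.
\end{ex}

\begin{ex}\label{ex:halfline}
Let $Y=[0,\infty)\subseteq\R$, and let $X$ be the quotient of countably many
lines obtained by identifying their origins. On the $n$th line, let $v(s)$ be the
velocity at $t=0$ of the curve $t\mapsto(s+nt)^2$ in $Y$. Since $T_0(Y)=0$
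\cite[Example~3.25]{CW}, this defines a smooth map $v:X\to T^H(Y)$.

Suppose that $v=\gamma\bigl(\sum_lc_l(p_l)_*(\ddt)\bigr)$. Restricting
$\tilde p_l$ to the $n$th line gives smooth functions $p_{l,n}(t,s)\geq0$ with
$p_{l,n}(0,s)=s^2$ and $\sum_lc_l\,\partial_tp_{l,n}(0,s)=2ns$. The Hessian of
$p_{l,n}$ at the origin is positive semidefinite, so
\[
  \bigl(\partial_s\partial_tp_{l,n}(0,0)\bigr)^2\leq2\,\partial_t^2p_{l,n}(0,0).
\]
The right-hand side is independent of $n$, because the origins are identified.
This contradicts $\sum_lc_l\,\partial_s\partial_tp_{l,n}(0,0)=2n$ for large $n$.
\end{ex}

\subsection{Infinite products and scalar multiplication}

Christensen and Wu suspected that the natural map
$T_y(\prod_jY_j)\to\prod_jT_{y_j}(Y_j)$ need not be injective
\cite[Remark~3.8]{CW}. This happens already for a countable product of orbifolds.

\begin{ex}\label{ex:product}
For $j\in\N$, let $G_j=(\Z/2)^{j+1}$. Let $V_j$ have a basis $e_\chi$ indexed by
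the non-trivial characters $\chi:G_j\to\{\pm1\}$, with the action
$ge_\chi=\chi(g)e_\chi$, and let $Y_j=V_j/G_j$. Pointed plots of $Y_j$ lift to
$V_j$ as germs. So $T_{[0]}(Y_j)$ is a quotient of $V_j$ in which
$e_\chi=-e_\chi$ for each $\chi$, and hence it is zero. We show that the tangent
space of $\prod_jY_j$ at $y=([0])_j$ is non-zero.

Let $V=\prod_jV_j$ and $G=\prod_jG_j$, and let $V_G$ be the quotient of $V$ by the
span of the vectors $gw-w$. Given a pointed plot $p=(p_j)$ with domain $U$,
choose germs of lifts $\hat p_j$, and send $\xi\in T_0(U)$ to the class of
$(D\hat p_j(0)\xi)_j$ in $V_G$. This is linear in $\xi$. If $\hat p_j'$ is another
lift, then, since $G_j$ is finite, there is a $g_j$ with
$\hat p'_j(t\xi)=g_j\hat p_j(t\xi)$ along a sequence of non-zero $t$ tending to
$0$. Thus $D\hat p_j'(0)\xi=g_jD\hat p_j(0)\xi$, and the class does not depend on
the lifts. By the chain rule, we obtain a linear map $T_y(\prod_jY_j)\to V_G$.

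Let $v_j=\sum_\chi e_\chi\in V_j$. The velocity of $t\mapsto([tv_j])_j$ is sent to
the class of $(v_j)$. Suppose that $(v_j)=\sum_{i=1}^m(g^iw^i-w^i)$. The $m$
elements $g^1_m,\dots,g^m_m$ do not generate $G_m$, so some non-trivial character
$\chi$ is trivial on all of them. The $e_\chi$-coordinate of the $m$th component
is then $1$ on the left and $0$ on the right. So this velocity is non-zero.

Now take $Y=\coprod_jY_j$. Since $\prod_jY_j$ is $D$-open in $C^\infty(\N,Y)$, the
map $\gamma$ is not injective for this function space.
\end{ex}

For a diffeological vector space $V$ and $a\in\R$, let $m_a:V\to V$ be
multiplication by $a$. In \cite[Remark~4.14(2)]{CW} it is observed that $(m_a)_*$
is multiplication by $a$ on $T_0(V)$ when $a$ is rational, and this is
conjectured for all real $a$. The conjecture fails for every irrational $a$.

\begin{ex}\label{ex:scalar}
Let $V$ be the free diffeological vector space on $\R$; see~\cite{Wu}. It has a
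basis $\delta_x$, $x\in\R$, and its plots are the maps that are locally finite
sums $p(u)=\sum_ia_i(u)\,\delta_{f_i(u)}$ with $a_i$ and $f_i$ smooth. Let $a$ be
irrational, and choose a $\Q$-linear map $\omega:\R\to\R$ with $\omega(1)=0$ and
$\omega(a)=1$. For a pointed plot $p$, written as above near $0$, define
\[
  \mu_p(\xi)=\sum_i\omega(a_i(0))\,Df_i(0)\xi .
\]
This is $\R$-linear in $\xi$, and we claim that it does not depend on the
expression for $p$.

Subtracting two expressions and restricting to a line, we may suppose that
$\sum_ia_i(t)\delta_{f_i(t)}=0$ for $t$ near $0\in\R$. Group the indices according
to the pair $(f_i(0),f_i'(0))$. For small $t\neq0$, functions $f_i$ from different
groups take different values. So the $a_i(t)$ in each group sum to zero, and by
continuity this also holds at $t=0$. As $\omega$ is additive,
$\sum_i\omega(a_i(0))f_i'(0)=0$, which proves the claim.

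By the chain rule, the $\mu_p$ define a linear map $\mu:T_0(V)\to\R$. Let $\xi$ be
the velocity of $t\mapsto\delta_t-\delta_0$. Then $\mu(a\xi)=a\,\omega(1)=0$,
whereas $\mu((m_a)_*\xi)=\omega(a)=1$. Hence $(m_a)_*\xi\neq a\xi$.
\end{ex}

\end{document}
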